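\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\bal}{\boldsymbol{\alpha}}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}\ }

\title{Matrix integrals \& critical exponents at every genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Multicritical matrix integrals (MMI) are believed to describe the $(2m-1,2)$ minimal models coupled to two-dimensional gravity. Anninos and M\"uhlmann matched the $m-1$ critical exponents of the two descriptions on the sphere. At higher genus, power counting only bounds the singularity, because its amplitude is a sum of terms of both signs. We prove that at non-zero cosmological constant these terms never cancel: for every $m$, every genus $h\ge1$ and every collection of primaries, the MMI has exactly the continuum exponent. We prove the same for the partition function deformed by a single primary $\cO_{r,1}$ when $m\ge 2r+3$. The main tool is a positivity property of the Witten--Kontsevich free energy: it has non-negative coefficients as a polynomial in the power sums of the inverse roots of the string equation. We also settle a large $m$ conjecture of Anninos and M\"uhlmann, and extract the exponents from the growth of ribbon diagrams.
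\end{abstract}

\tableofcontents

\section{Introduction}

The $m^{\rm th}$ multicritical matrix integral \cite{Kaz} has $m-1$ couplings. Its conjectured dual \cite{Stau}, the minimal model $\mathcal M_{2m-1,2}$ on a fluctuating surface, has $m-1$ primaries $\cO_{r,1}$. Anninos and M\"uhlmann \cite{AM1} associated a direction in coupling space to each primary, and matched the planar critical exponents to those of Liouville theory on $S^2$. They also found one of these exponents in the growth of planar diagrams, and asked for a diagrammatic origin of the other $m-2$.

A good deal is known beyond the sphere. The scaling dimension of the genus $h$ free energy goes back to the double scaling limit \cite{DSL}, and its amplitude is a finite sum of intersection numbers \cite{ACKM,IZ}. The dictionary to Liouville couplings was developed in \cite{MSS,BZ}, tested further in \cite{MSY}, and recast as an $x$--$y$ swap in \cite{Art,DSV}. Asymptotics of the partition function near higher order edge singularities were obtained in \cite{DDL}. In \cite{AM2} the amplitude along the path dual to the identity operator was computed through genus four, and its large $m$ behaviour at general genus was conjectured.

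A scaling dimension is a critical exponent only if the amplitude in front of it is non-zero. For $m=2$, and for diagrams with positive weights, this follows from the Painlev\'e I recursion \cite{BGR,BGH}. For $m\ge3$ the diagrams carry both signs, and so do the terms in the sum over intersection numbers. To our knowledge it has not been shown, for any $m\geq3$, that the amplitudes survive at all genera. We obtain the following results.

\begin{itemize}
\item With the identity operator switched on, every correlator of primaries at every genus $h\ge1$ has a non-zero amplitude, of known sign. This holds for all $m\ge2$ (Theorem \ref{thm:corr}).
\item With only $\cO_{r,1}$ switched on, the same is true of the partition function at every genus, provided $r=1$ or $m\ge2r+3$ (Theorem \ref{thm:single}).
\item The conjecture of \cite{AM2} holds, with upper and lower bounds on its constants (section \ref{sec:largem}).
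\item For each primary there is an explicit polynomial path in coupling space along which the growth of diagrams is governed by the exponent of that primary (Theorem \ref{thm:diag}).
\end{itemize}
The all-genus statements rest on a positivity property of intersection numbers (Theorem \ref{thm:pos}) and on the criterion behind it.

\subsubsection*{Outline}
Section \ref{sec:MMI} collects the known results that we use and defines the amplitudes. Section \ref{sec:pos} proves the positivity property, which section \ref{sec:na} applies to the MMI. Section \ref{sec:diag} treats the diagrammatic expansion, and section \ref{sec:cont} compares with the continuum. Section \ref{sec:disc} says what remains open. Two technical claims are proved in the appendices.

\section{Multicritical matrix integrals}\label{sec:MMI}

For a Hermitian $N\times N$ matrix $M$ and $m\ge2$, let
\begin{equation}
\mathcal M_N(\bal)=\int[\dd M]\,\exp\Big(-N\,{\rm Tr}\sum_{n=1}^m\frac{\alpha_n}{2n}M^{2n}\Big),\qquad
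-\log\frac{\mathcal M_N(\bal)}{\mathcal M_N(\boldsymbol 0)}=\sum_{h\ge0}N^{2-2h}\F_h(\bal),
\end{equation}
with $\alpha_1=1$ and $\bal=(\alpha_2,\dots,\alpha_m)$. Throughout, $\F_h$ is the generating series of connected ribbon diagrams of genus $h$, or its analytic continuation. We make no claim about the convergence of the integral itself.

The eigenvalues fill $[-2\sqrt R,2\sqrt R]$, where $R$ solves
\begin{equation}
W(R)\equiv\sum_{n=1}^m\binom{2n-1}{n}\alpha_nR^n=1,\qquad R|_{\bal=0}=1 .
\end{equation}
The multicritical point $\bal_c$ is defined by $W(R)=1-(1-R/m)^m$. Setting $W_d=R^dW^{(d)}(R)$, one has \cite{BIZ}
\begin{equation}\label{F01}
\F_0=-\frac34-\frac12\log R+\int_0^R\frac{1-(1-W(s))^2}{2s}\,\dd s,\qquad \F_1=\frac1{12}\log W_1 .
\end{equation}

\head{Higher genus.}
Let $F_h(T_0,T_1,\dots)=\sum_n\frac1{n!}\sum_{d_i}\langle\tau_{d_1}\cdots\tau_{d_n}\rangle_h\,T_{d_1}\cdots T_{d_n}$ be the Witten--Kontsevich free energy \cite{WK}. For $h\ge2$ we write
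\begin{equation}\label{defX}
\Phi_h[X]=F_h(0,0,T_2,T_3,\dots),\qquad X(v)=v-\sum_{d\ge2}T_d\frac{v^d}{d!}.
\end{equation}
If $T_d$ is given weight $d-1$, then $\Phi_h$ is a homogeneous polynomial of weight $3h-3$. For example
\begin{equation}\label{Phi2}
5760\,\Phi_2=5T_4+29T_2T_3+28T_2^3 .
\end{equation}
We use the structure theorem of Ambj\o rn, Chekhov, Kristjansen and Makeenko \cite[\S\S3--5]{ACKM} (see also \cite{Eyn}). For $h\ge2$,
\begin{equation}\label{ACKM}
\F_h={\rm const}-2^h\,W_1^{2-2h}\,\big(\Phi_h+\Psi_h\big)\Big|_{T_d=-W_d/W_1},
\end{equation}
where $\Psi_h$ is a fixed polynomial all of whose monomials have weight less than $3h-3$.\footnote{The moments $M_k$ of \cite{ACKM} are the coefficients of $(x-a)^{k-1}$ in $\sum_{j\ge1}\frac{W^{(j)}(R)}{2^{j-1}(2j-1)!!}(x^2-a^2)^{j-1}$, with $a^2=4R$. Thus $a^{k+1}M_k$ equals $4^kW_k/(2k-1)!!$ plus a numerical combination of the $W_j$ with $j<k$. The factor $2^h$ includes a factor of two for the two edges of the spectrum. For $m=2$, (\ref{ACKM}) gives $\F_2\sim-\frac{7}{45}W_1^{-5}$ at criticality, in agreement with \cite{BIZ}.}

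\head{Scaling limit.}
Define $\cP(y)=1-W\big(R_c(1-y)\big)$, and take $R_c=m$ for now. The conditions $W(0)=0$ and $W'(0)=1$ say that
\begin{equation}
\cP(y)=y^m+(1-y)^2\sum_{r=1}^{m-1}\lambda_r\,y^{m-1-r}.
\end{equation}
The $\lambda_r$ are linear coordinates on coupling space, centred at $\bal_c$. The fine-tuned directions that \cite{AM1} associates to $\cO_{r,1}$ are those with $\lambda_{r+1}=\dots=\lambda_{m-1}=0$. On setting $\lambda_r=c_r\delta^{r+1}$ we get
\begin{equation}\label{scal}
\delta^{-m}\cP(\delta y)=P(y)+O(\delta),\qquad P(y)=y^m+\sum_{r=1}^{m-1}c_r\,y^{m-1-r}.
\end{equation}
Let $y_*$ be a simple root of $P$. On the branch $R=R_c(1-\delta y_*+O(\delta^2))$ we have $W_d=(-1)^{d+1}\delta^{m-d}(P^{(d)}(y_*)+O(\delta))$. A monomial of weight $j$ in (\ref{ACKM}) is therefore $O(\delta^{-j})$, and
\begin{align}
\F_0&=\F_0^{\rm reg}+\delta^{2m+1}\big(\A_0+O(\delta)\big), & \A_0&=\tfrac12\int_0^{y_*}P(y)^2\,\dd y,\nonumber\\
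\F_1&=\tfrac{m-1}{12}\log\delta+\A_1+O(\delta), & \A_1&=\tfrac1{12}\log P'(y_*),\label{amps}\\
\F_h&=\delta^{(1-h)(2m+1)}\big(\A_h+O(\delta)\big), & \A_h&=-2^hP'(y_*)^{2-2h}\,\Phi_h[X],\qquad h\ge2,\nonumber
\end{align}
where
\begin{equation}\label{XP}
X(v)=-P(y_*-v)/P'(y_*).
\end{equation}
Here $\F_0^{\rm reg}$ is the expression (\ref{F01}) evaluated at $R=R_c$, which is analytic in the couplings. The error terms are holomorphic in $(\delta,c_r)$, so (\ref{amps}) may be differentiated. The derivation only used the first equation in (\ref{scal}). It also applies when $R_c$ depends holomorphically on $\delta$.

\head{Backgrounds.}
We call $P$ a \emph{$q$-background} if
\begin{equation}\label{bg}
P(y)=y^m\prod_{i=1}^J\big(1-\rho_i\,y^{-q}\big),\qquad qJ\le m,\quad \rho_1=1,\quad 0\le\rho_i<1\ \ (i\ge2),
\end{equation}
and we take $y_*=1$. With $q=r+1$, the coupling $\lambda_r$ is a negative multiple of $\delta^{q}$, and every other coupling is a multiple of a higher integer power of $\lambda_r$. The case $J=1$ is the straight line $P=y^m-y^{m-q}$. The curve that the Liouville dictionary assigns to $\cO_{r,1}$ is also of this form (section \ref{sec:cont}).

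For these backgrounds $P'>0$ on $[1,\infty)$, so $W'>0$ on $[0,R]$ for small $\delta>0$. Our branch is therefore the one reached from the Gaussian point along $\alpha_ns^{n-1}$, $0\le s\le1$.

\section{Positivity of the genus expansion}\label{sec:pos}

In the cases of interest the $T_d$ alternate in sign. For $P=y^m-y^{m-2}$ at large $m$, the terms of (\ref{Phi2}) are $20m^3$, $-174m^3$ and $224m^3$. In this section we reorganise $\Phi_h$ so that nothing cancels.

We write $f\succeq g$ if $f-g$ has non-negative coefficients, as a power series in its argument and in any formal parameters present.

\subsection{A Virasoro refresher}

For a power series $f$ define
\begin{equation}
\hat f(w)=\frac12\int_0^1\frac{f(ws)}{\sqrt{1-s}}\,\dd s=\sum_{d\ge0}\frac{2^df^{(d)}(0)}{(2d+1)!!}\,w^d ,
\end{equation}
and let $Y=\widehat{X'}=\sum_jY_jw^j$, so that $Y_0=1$. For a list $D=(d_1,\dots,d_n)$ with $n\geq 1$, put
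\begin{equation}
C_h(D)=\prod_{i=1}^n\Big(\frac{(2d_i+1)!!}{2^{d_i}}\frac{\partial}{\partial T_{d_i}}\Big)F_h\,\Big|_{T_0=T_1=0}.
\end{equation}
By dimension counting, $C_h(D)=0$ if $\sum d_i>3h-3+n$. In particular the genus zero one- and two-point functions vanish. We also set $C_h(D)=0$ if an entry is negative.

In this notation the Virasoro constraints \cite{DVV,WK} state that, for $d\ge0$ and any (possibly empty) list $D$,
\begin{equation}\label{vir}
\sum_{j\ge0}Y_j\,C_h(d+j,D)=K_h(d,D),
\end{equation}
where
\begin{align}
K_h(d,D)={}&\sum_i\big(d_i+\tfrac12\big)\,C_h(d+d_i-1,D\setminus d_i)\nonumber\\
&+\frac18\sum_{a+b=d-2}\Big(C_{h-1}(a,b,D)+\sum_{\substack{h'+h''=h\\ D'\sqcup D''=D}}C_{h'}(a,D')\,C_{h''}(b,D'')\Big).\label{K}
\end{align}
The exceptions are the initial values $K_0(0,0,0)=1$ and $K_1(1)=1/16$.

Take any series $g=\sum_j g_jw^j$. Multiplying (\ref{vir}) by $[w^d](g/Y)$ and summing over $d$ gives
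\begin{equation}\label{solve}
\sum_jg_j\,C_h(j,D)=\sum_d[w^d]\Big(\frac gY\Big)\,K_h(d,D),
\end{equation}
where all sums are finite. The choice $g=w^d$ yields
\begin{equation}\label{rec}
C_h(d,D)=\sum_{j\ge0}[w^j]\Big(\frac1Y\Big)\,K_h(d+j,D).
\end{equation}
For $h\ge2$ the dilaton equation reads $(2h-2)\Phi_h=\sum_dX^{(d)}(0)\,\partial F_h/\partial T_d$. The choice $g=\hat X$ turns it into
\begin{equation}\label{dil}
(2h-2)\,\Phi_h[X]=\sum_d[w^d]\Big(\frac{\hat X}{Y}\Big)\,K_h(d).
\end{equation}

Equation (\ref{rec}) is a recursion in $2h-2+n$, and (\ref{K}) has non-negative coefficients. It therefore preserves positivity whenever $1/Y\succeq0$. This mechanism is familiar from Mirzakhani's recursion and its generalisations \cite{MS}. What we need is a way to read off the positivity of $1/Y$ and of $\hat X/Y$ from $X$.

\subsection{A criterion}

Let $\cG$ be the set of series $G$ with $G(0)=1$ and $-\log G\succeq0$. It is closed under multiplication. If $-\log G=\sum_j g_jv^j$, then for $0\le s\le1$
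\begin{equation}\label{ratio}
\frac1G\succeq1,\qquad \frac{G(ws)}{G(w)}=\exp\Big(\sum_jg_j(1-s^j)w^j\Big)\succeq1+g_1(1-s)\,w .
\end{equation}
We say that $X$ is \emph{admissible with slope} $\beta\succeq0$ if there is a $G\in\cG$ such that
\begin{equation}\label{adm}
X(v)/G(v)\succeq v,\qquad Y(w)/G(w)\preceq1-\beta w .
\end{equation}
We will compare with the pure gravity amplitudes $\phi_h\equiv\Phi_h[v-v^2]$.

\begin{lemma}\label{lem:crit}
For $h\ge2$ one has $\phi_h>0$. If $X$ is admissible with slope $\beta$, then
$\Phi_h[X]\succeq\phi_h\,(3\beta/4)^{3h-3}$.
\end{lemma}

\noindent\textbf{Proof.} From (\ref{ratio}) and (\ref{adm}),
\begin{equation}
\frac1Y=\frac1G\cdot\frac{1}{Y/G}\succeq\frac1{1-\beta w},\qquad
\frac{\hat X(w)}{G(w)}=\frac12\int_0^1\frac{G(ws)}{G(w)}\,\frac{X(ws)}{G(ws)}\,\frac{\dd s}{\sqrt{1-s}}\succeq\frac23w .
\end{equation}
Hence $\hat X/Y\succeq\frac23w/(1-\beta w)$.

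Now take $X^\circ=v-\frac34\beta v^2$. It has $Y^\circ=1-\beta w$ and $\hat X^\circ=\frac23w(1-\frac35\beta w)$, so
\begin{equation}
\frac1Y\succeq\frac1{Y^\circ}\succeq0,\qquad
\frac{\hat X}{Y}\succeq\frac{\hat X^\circ}{Y^\circ}=\frac23w\Big(1+\frac25\,\frac{\beta w}{1-\beta w}\Big)\succeq0 .
\end{equation}
Induction on $2h-2+n$ in (\ref{K}) and (\ref{rec}) gives $K_h\succeq K_h^\circ\succeq0$ and $C_h\succeq C_h^\circ\succeq0$. Then (\ref{dil}) gives $\Phi_h[X]\succeq\Phi_h[X^\circ]$, which equals $\phi_h(3\beta/4)^{3h-3}$ by homogeneity.

Finally, for $X=v-v^2$ every term of (\ref{dil}) is non-negative. The term $d=3h-2$ is strictly positive, because $K_h(3h-2)=C_h(3h-2)$ is a positive multiple of $\langle\tau_{3h-2}\rangle_h=1/(24^hh!)$. \hfill$\blacksquare$

\medskip
The criterion is useful because it is stable under multiplication.

\begin{lemma}\label{lem:mult}
Let $X$ be admissible with slope $\beta$, and let $H=1-\eta v+\cdots$ belong to $\cG$. Then $XH$ is admissible with slope $\beta+\eta/3$.
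\end{lemma}

\noindent\textbf{Proof.} Let $G$ be as in (\ref{adm}). We use $GH$ for $XH$, so the first condition is unchanged. For the second, we integrate by parts order by order in $w$, as in Marchaud's formula for a half derivative:
\begin{align}
\widehat{(XH)'}(w)-H(w)Y(w)&=\frac1{2w}\int_0^1\frac{\partial_s\big[X(ws)\big(H(ws)-H(w)\big)\big]}{\sqrt{1-s}}\,\dd s\nonumber\\
&=-\frac1{4w}\int_0^1\frac{X(ws)\big(H(ws)-H(w)\big)}{(1-s)^{3/2}}\,\dd s .
\end{align}
There are no boundary terms, since the bracket vanishes at $s=0$ and at $s=1$.

Divide by $G(w)H(w)$. By (\ref{ratio}) and (\ref{adm}) we have $X(ws)/G(w)\succeq ws$ and $H(ws)/H(w)-1\succeq\eta(1-s)w$. Therefore
\begin{equation}
\frac{\widehat{(XH)'}}{GH}\preceq1-\beta w-\frac{\eta w}4\int_0^1\frac{s\,\dd s}{\sqrt{1-s}}=1-\Big(\beta+\frac\eta3\Big)w .
\end{equation}
\hfill$\blacksquare$

\subsection{Power sums}

Every series (\ref{defX}) can be written in exactly one way as
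\begin{equation}\label{pX}
X(v)=v\,\exp\Big(-\sum_{j\ge1}p_j\frac{v^j}{j}\Big).
\end{equation}
If $X=v\prod_i(1-a_iv)$, then $p_j=\sum_ia_i^j$. For (\ref{XP}) these are the sums $p_j=\sum_i(y_*-y_i)^{-j}$ over the other roots $y_i$ of $P$. The polynomial $\Phi_h$ is homogeneous of weight $3h-3$ in the $p_j$, where $p_j$ has weight $j$.

\begin{theorem}\label{thm:pos}
For every $h\ge2$, the polynomial $\Phi_h\in\mathbb Q[p_1,p_2,\dots]$ has non-negative coefficients. The coefficient of $p_1^{3h-3}$ is at least $4^{3-3h}\phi_h$, and the sum of all coefficients is $\phi_h$. In particular, if $P$ has only real roots and its largest root $y_*$ is simple, then
\begin{equation}\label{twosided}
\phi_h\,(p_1/4)^{3h-3}\le\Phi_h\le\phi_h\,p_1^{3h-3}.
\end{equation}
\end{theorem}

\noindent\textbf{Proof.} The series $X=v$ is admissible with $G=1$ and slope zero. Treat the $p_j$ as formal parameters. By Lemma \ref{lem:mult}, the series (\ref{pX}) is admissible with slope $p_1/3$. Lemma \ref{lem:crit} then gives $\Phi_h\succeq\phi_h(p_1/4)^{3h-3}$. Setting every $p_j=1$ gives $X=v-v^2$, which fixes the sum of the coefficients. For real roots one has $0<p_j\le p_1^j$, and (\ref{twosided}) follows. \hfill$\blacksquare$

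\head{Example $h=2$.} In the new variables (\ref{Phi2}) becomes
\begin{equation}\label{Phi2p}
5760\,\Phi_2=70\,p_1^3+114\,p_1p_2+40\,p_3 .
\end{equation}

\section{Non-analytic behaviour at every genus}\label{sec:na}

For a $q$-background we will need the factor
\begin{equation}\label{H}
H(v)=\prod_{i\ge2}\frac{1-\rho_i(1-v)^{-q}}{1-\rho_i},\qquad
-\log H=\sum_{i\ge2}\sum_{l\ge1}\frac{\rho_i^l}{l}\Big((1-v)^{-ql}-1\Big)\succeq0 .
\end{equation}
Thus $H\in\cG$.

\subsection{All primaries in the presence of the identity}

The identity operator corresponds to $r=1$, that is, to $q=2$.

\begin{theorem}\label{thm:corr}
Let $m\ge2$, $h\ge1$ and $n\ge0$, with $(h,n)\ne(1,0)$. Let $r_1,\dots,r_n\in\{1,\dots,m-1\}$ be arbitrary. Along any $2$-background,
\begin{equation}\label{corr}
\frac{\partial^n\F_h}{\partial\lambda_{r_1}\cdots\partial\lambda_{r_n}}
=\delta^{\,(1-h)(2m+1)-\sum_i(r_i+1)}\,\big(\A_{h;r_1\dots r_n}+O(\delta)\big),\qquad \A_{h;r_1\dots r_n}<0 .
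\end{equation}
\end{theorem}

\noindent\textbf{Proof.} By (\ref{amps}), $\A_{h;r_1\dots r_n}$ is the corresponding derivative of $\A_h$ with respect to the $c_r$. Call the background $P_0$ and set $\kappa=P_0'(1)>0$. Then
\begin{equation}
-P_0(1-v)=\kappa\,v\,G(v),\qquad G=(1-v)^{m-2}\,(1-v/2)\,H(v)\in\cG .
\end{equation}
Perturb it to $P=P_0+\kappa\sum_r\varepsilon_r\,y^{m-1-r}$, and put $\varepsilon=\sum_r\varepsilon_r$. We expand everything in the $\varepsilon_r$. Since $r\ge1$,
\begin{equation}
-P(1-v)=\kappa\,G(v)\big(v-\psi(v)\big),\qquad
\psi(v)=\sum_r\frac{\varepsilon_r\,(1-v)^{1-r}}{(1-v/2)\,H(v)}\succeq\frac{\varepsilon}{1-v/2}.
\end{equation}

The perturbed root is $y_*=1-v_*$, where $v_*=\psi(v_*)$. Solving this by iteration shows that $v_*\succeq0$. It follows that $v_*\succeq\varepsilon+\varepsilon v_*/2$, and hence that $v_*\succeq\varepsilon/(1-\varepsilon/2)$. So every non-constant monomial in the $\varepsilon_r$ occurs in $v_*$ with a strictly positive coefficient.

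Now expand around the perturbed root, writing $-P(y_*-w)=\kappa\,w\exp(-\sum_{j\ge0}\pi_jw^j)$. Then
\begin{equation}
\sum_{j\ge0}\pi_jw^j=-\log G(v_*+w)-\log\Big(1-\frac{\psi(v_*+w)-\psi(v_*)}{w}\Big)\succeq\frac{v_*+w}{2}.
\end{equation}
The inequality holds because $-\log G\succeq v/2$, while the difference quotient is $\succeq0$ and vanishes at $\varepsilon_r=0$.

We read off $P'(y_*)=\kappa e^{-\pi_0}$ with $\pi_0\succeq v_*/2$. We also find $p_j=j\pi_j\succeq0$, with $p_1\succeq1/2$. At genus one, $-\A_1={\rm const}+\pi_0/12$. For $h\ge2$, Theorem \ref{thm:pos} gives
\begin{equation}
-\A_h=2^h\kappa^{2-2h}e^{(2h-2)\pi_0}\,\Phi_h\succeq2^h\kappa^{2-2h}\,8^{3-3h}\phi_h\,\big(1+(h-1)v_*\big).
\end{equation}
In both cases the required Taylor coefficients of $-\A_h$ are strictly positive. \hfill$\blacksquare$

\subsection{A single primary at finite coupling}

For $q\ge3$ the polynomial $P$ has complex roots, and the $p_j$ need not be positive. The criterion of Lemma \ref{lem:crit} is flexible enough to handle this.

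\begin{theorem}\label{thm:single}
Let $q=r+1$, and suppose that $r=1$ or $m\ge2r+3$. Along any $q$-background, $\A_0>0$ and $\A_h<0$ for all $h\ge2$. The non-analytic part of $\F_h$ for $h\geq2$ is therefore exactly of order $|\lambda_r|^{(1-h)(2m+1)/(r+1)}$. When $m\ge2r+3$,
\begin{equation}\label{lower}
\Phi_h\ge\phi_h\Big(\frac{2m-4r-5}{8}\Big)^{3h-3}.
\end{equation}
\end{theorem}

\noindent\textbf{Proof.} The sign of $\A_0$ is clear from (\ref{amps}), and $r=1$ is the case $n=0$ of Theorem \ref{thm:corr}. Otherwise put $k=m-q$, so that $k\ge q+1$. Then $X=X_{m,k}H$, where $H$ is given by (\ref{H}) and
\begin{equation}\label{Xmk}
X_{m,k}(v)=\frac{(1-v)^k-(1-v)^m}{m-k}.
\end{equation}
Appendix \ref{app:adm} shows that $X_{m,k}$ is admissible with slope $\frac13(k-q-\frac12)$. Lemmas \ref{lem:mult} and \ref{lem:crit} now give (\ref{lower}). \hfill$\blacksquare$

\head{The remaining primaries.}
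Consider the straight line $P=y^m-y^k$, with any $0\le k\le m-2$ and $q=m-k$. From (\ref{amps}) and (\ref{Phi2}), writing $e=m+k$,
\begin{equation}\label{low}
\A_0=\frac{q^2}{(2m+1)(m+k+1)(2k+1)},\qquad
5760\,\Phi_2=2e(e-1)(2e+3)+mk\,(19e+1).
\end{equation}
Both are positive for every primary.

In general, $T_d$ for (\ref{Xmk}) is a polynomial in $k$ of degree $d-1$. So $\Phi_h$ is a polynomial in $k$ of degree at most $3h-3$. It does not vanish at $k=m-2$, by Theorem \ref{thm:single}. Hence, for any $m$, at most $3h-3$ primaries can have $\A_h=0$ on the straight line.

\subsection{Large $m$}\label{sec:largem}

For $P=y^m-y^{m-2}$ it was conjectured in \cite[eq.~(2.14)]{AM2} that $\A_h\approx f_h\,m^{3(h-1)}$ at large $m$, with $f_h$ independent of $m$. The evidence at higher genus consisted of the values for $h=2,3,4$.

In this background $P'(1)=2$ and $p_j=m-2+2^{-j}$. Thus $\A_h=-2^{2-h}\Phi_h$ is a polynomial in $m$, and only the monomial $p_1^{3h-3}$ contributes to $m^{3h-3}$. Theorem \ref{thm:pos} gives, for all $h\ge2$,
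\begin{equation}
f_h=-2^{2-h}\,[p_1^{3h-3}]\,\Phi_h,\qquad 2^{2-h}\,4^{3-3h}\phi_h\le-f_h\le2^{2-h}\phi_h .
\end{equation}
This proves the conjecture, with $f_h$ strictly negative. From (\ref{Phi2p}) we recover $f_2=-7/576$, as found in \cite{AM2}.

The $\phi_h$ are Painlev\'e I coefficients, which grow like $(2h)!$ up to exponential factors \cite{IZ,GYZ}. By (\ref{twosided}) and (\ref{lower}), the series $\sum_h N^{2-2h}\A_h$ therefore diverges at least this fast in every background of Theorem \ref{thm:single}, and its terms with $h\geq2$ all have the same sign.

\head{Summary.} With the identity switched on, all $m-1$ scaling dimensions are attained at every genus $h\ge1$, for any number of insertions. With a single primary switched on, its exponent is attained at every genus if $r=1$ or $m\ge2r+3$.

\section{Diagrams}\label{sec:diag}

In \cite{AM1} the diagrams were summed along the path $\alpha_n=\alpha_{n,c}t^{n-1}$ of \cite{ABM}, which only detects $r=m-1$. Paths $\alpha_{n,c}t^{s_n}$ for the other primaries, in general with fractional $s_n$, appear in \cite{AM2}. To count diagrams one needs a path that is analytic at $t=0$, and along which no singularity competes with $t=1$. We take
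\begin{equation}\label{path}
\gamma_r:\qquad\alpha_n(t)=\alpha_{n,c}\,t^{n-1}\left[1+(1-t)\,(n-1)\binom{m-r}{n}\Big/\binom mn\right].
\end{equation}
It runs from the Gaussian point at $t=0$ to $\bal_c$ at $t=1$, and for $r=m-1$ it is the path of \cite{AM1}. The coefficient $[t^\ell]\F_h$ is a finite signed sum over diagrams of genus $h$.

\begin{theorem}\label{thm:diag}
Let $1\le r\le m-1$, $q=r+1$ and $\nu=(1-h)(2m+1)/q$. Along $\gamma_r$, as $\ell\to\infty$,
\begin{align}
[t^\ell]\,\F_h&=\frac{\A_h\,(m-r)^\nu}{\Gamma(-\nu)}\,\ell^{-1-\nu}+O\big(\ell^{-1-\nu-1/q}\big),\qquad h\ne1,\label{growth}\\
[t^\ell]\,\F_1&=-\frac{m-1}{12\,q\,\ell}+O\big(\ell^{-1-1/q}\big),
\end{align}
where $\A_h$ is the amplitude of $P=y^m-y^{m-q}$.
\end{theorem}

\noindent\textbf{Proof.} Put $k=m-q$ and $R_c=m/t$, so that $y=1-tR/m$. The coefficient of $(-s)^n$ in $(1-s)^k(1+ks)$ is $-(n-1)\binom{k+1}{n}$. Hence (\ref{path}) is equivalent to
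\begin{equation}\label{Pt}
t\,\cP(y)=y^k\big[\,y^q-(1-t)(1+k-ky)\,\big].
\end{equation}
The perturbative solution $y(t)$ is the root of the bracket with $y(0)=1$.

Suppose that the bracket has a multiple root for some $t\ne1$. This is impossible if $k=0$. If $k\ge1$, the two conditions for a multiple root give
\begin{equation}
y=\frac{q(k+1)}{k(q-1)}>0,\qquad t=1+\frac qk\,y^{q-1}>1 .
\end{equation}
So all roots are simple on the simply connected domain $\Omega=\mathbb C\setminus[1,\infty)$, and $y(t)$ is analytic there.

On $\Omega$ the root $y$ never vanishes. It equals $1$ only at $t=0$, where $y'=-1/m$. Therefore $R=m(1-y)/t$ and
\begin{equation}
W_1=\frac Rm\,y^k\big[\,qy^{q-1}+k(1-t)\,\big]
\end{equation}
are analytic and free of zeros on $\Omega$. By (\ref{F01}) and (\ref{ACKM}), every $\F_h$ is analytic on $\Omega$.

Near $t=1$ put $\delta=((k+1)(1-t))^{1/q}$. Then (\ref{Pt}) gives $\delta^{-m}\cP(\delta y)=y^m-y^k+O(\delta)$. Since $y(t)>0$ for $0<t<1$, we are on the branch $y_*=1$. Thus (\ref{amps}) holds as $t\to1$ in $\Omega$, with $\F_0^{\rm reg}$ analytic at $t=1$. The transfer theorem \cite{FO} converts $(1-t)^\nu$ into $\ell^{-1-\nu}/\Gamma(-\nu)$ and $\log(1-t)$ into $-1/\ell$. It also converts an error $O(|1-t|^{a})$ into $O(\ell^{-1-a})$. \hfill$\blacksquare$

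\medskip
By (\ref{low}) and Theorem \ref{thm:single}, the leading term is non-zero in the following cases:
\begin{itemize}
\item at $h=0$, unless $r+1$ divides $2m+1$, in which case $\nu$ is an integer and the term $(1-t)^\nu$ is analytic;
\item at $h=1$ and $h=2$, for every $r$;
\item at every $h\ge2$, if $r=1$ or $m\ge2r+3$.
\end{itemize}

\head{Example $m=3$.} For the identity operator, $\alpha_2=-t(4-t)/27$ and $\alpha_3=t^2/270$. The genus $h$ diagrams grow like $\ell^{-1+7(h-1)/2}$, with a non-zero coefficient for every $h$. On the sphere this is $\ell^{-9/2}$. The same value was obtained in \cite{AM1} from the fixed area continuum partition function, but not from diagrams.

\section{Critical exponents in the continuum picture}\label{sec:cont}

For $\mathcal M_{2m-1,2}$ the Liouville parameters are $b^2=2/(2m-1)$ and $Q=b+1/b$. The primary $\cO_{r,1}$ is dressed by $e^{2\sigma_r\varphi}$, with $\sigma_r=(r+1)b/2$. The usual shift of the Liouville zero mode \cite{KPZ} predicts, at genus $h$,
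\begin{equation}\label{KPZ}
\mathcal Z_h[\mu_r]\propto\mu_r^{(1-h)Q/\sigma_r},\qquad
\big\langle\cO_{r_1,1}\cdots\cO_{r_n,1}\big\rangle_h\propto\Lambda^{((1-h)Q-\sum_i\sigma_{r_i})/b}.
\end{equation}
In the first expression only the coupling $\mu_r$ of $\cO_{r,1}$ is switched on, and on the torus the power is replaced by a logarithm. In the second, only the cosmological constant $\Lambda$ is switched on.

Since $Q/\sigma_r=(2m+1)/(r+1)$, the first prediction is the exponent of Theorems \ref{thm:single} and \ref{thm:diag}. Since $Q/b=m+\frac12$, the second is the exponent of Theorem \ref{thm:corr}, with $\Lambda\propto\delta^2$. The planar exponents of \cite{AM1} are $Q/\sigma_{m-1}=2+1/m$ and the ratios $\sigma_{m-1}/\sigma_r=m/(r+1)$.

\head{The Liouville dictionary.}
The continuum couplings are related to the $c_r$ by polynomial redefinitions that respect the scaling \cite{MSS}. Up to normalisation, the proposal of Belavin and Zamolodchikov \cite{BZ} (see also \cite{Art}) can be written as
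\begin{equation}\label{BZ}
P(y)=-[z^m]\,\Big(1-2yz+2\sum_r\mu_r\,z^{r+1}\Big)^{1/2}.
\end{equation}
Appendix \ref{app:zeros} shows that with a single $\mu_r>0$ this is an $(r+1)$-background, after rescaling $y$ and $P$. Theorems \ref{thm:corr} and \ref{thm:single} therefore apply to these curves.

The insertions in Theorem \ref{thm:corr} are derivatives with respect to the matrix couplings. For one insertion we can also treat derivatives with respect to the $\mu_r$. Take $\mu_1=1/2$, with the other $\mu_r$ equal to zero. Then $y_*=1$ and $P'=\mathsf L_{m-1}$, where $\mathsf L_l$ is a Legendre polynomial. Also $\partial P/\partial\mu_r=-\mathsf L_{m-1-r}$. For $f_l(v)=\mathsf L_l(1-v)={}_2F_1(-l,l+1;1;v/2)$,
\begin{equation}
\hat f_l(w)={}_2F_1\big(-l,l+1;\tfrac32;\tfrac w2\big)=\prod_{i=1}^l\Big(1-\frac{w}{w_{l,i}}\Big),\qquad w_{l,i}=2\sin^2\frac{i\pi}{2l+1}.
\end{equation}
Here $Y=\hat f_{m-1}$, so $1/Y\succeq0$ and all $K_h\ge0$. For $l<m-1$ we have $w_{l,i}>w_{m-1,i}$, so every coefficient of $\hat f_l/Y$ is strictly positive.

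By the formula of Itzykson and Zuber \cite{IZ}, $\A_h=-2^hF_h$ for $h\ge1$, evaluated at the times defined by $-P(1-v)=v-\sum_{d\ge0}T_dv^d/d!$. Using (\ref{solve}), and the term $d=3h-2$ as in Lemma \ref{lem:crit}, we find
\begin{equation}
\frac{\partial\A_h}{\partial\mu_r}=2^h\sum_d[w^d]\Big(\frac{\hat f_{m-1-r}}{Y}\Big)K_h(d)>0 .
\end{equation}
So the one-point function of every primary is non-zero at every genus $h\geq1$ in the Liouville basis as well.

\section{Discussion and open questions}\label{sec:disc}

\head{The most relevant primaries.}
For $r\ge2$ and $m<2r+3$ we have not shown that $\A_h\ne0$ for all $h\ge3$ when $\cO_{r,1}$ alone is switched on. We only have the bound of $3h-3$ exceptions on the straight line. Some restriction is intrinsic to the method. For $P=y^m-1$ with $m$ odd, $Y(w)=\frac12\int_0^1(1-ws)^{m-1}(1-s)^{-1/2}\dd s$ has no real zero. By Pringsheim's theorem, $1/Y$ then has negative coefficients. These cases need a different idea.

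\head{Several insertions in the Liouville basis.}
Derivatives with respect to the $\mu_r$ are linear combinations of the amplitudes (\ref{corr}), with coefficients of both signs. We have controlled these combinations for $n\le1$. We do not know whether they have a fixed sign for $n\ge2$.

\head{The worldsheet.}
Our theorems concern the matrix integral, and we have not evaluated any integral over moduli space in Liouville theory. If the duality holds, they predict that the partition function of $\mathcal M_{2m-1,2}$ coupled to gravity at $\Lambda>0$ is non-zero on every surface of genus $h\ge2$. It should also have a fixed sign, up to the choice of string coupling. Since the matter theory is non-unitary, a worldsheet explanation would be of interest.

\appendix

\section{Admissibility of $X_{m,k}$}\label{app:adm}

\textbf{Claim.} Let $q=m-k\ge1$ and $k\ge q+1$. Then (\ref{Xmk}) is admissible with slope $\frac13(k-q-\frac12)$, with $G=(1-v)^{m-1/2}$.

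\head{Proof.} Clearly $G\in\cG$. The first condition in (\ref{adm}) holds because
\begin{equation}
\frac{X_{m,k}}{G}=\frac1q\Big[\big((1-v)^{1/2-q}-1\big)+\big(1-(1-v)^{1/2}\big)\Big]\succeq v .
\end{equation}

For the second, put $w=z^2$ and $U_a(z)=\int_0^z(1-s^2)^{-a-1/2}\dd s$. By Euler's transformation, the transform of $(1-v)^{a-1}$ is
\begin{equation}
{}_2F_1\big(1-a,1;\tfrac32;w\big)=(1-w)^{a-1/2}\,{}_2F_1\big(a+\tfrac12,\tfrac12;\tfrac32;w\big)=(1-w)^{a-1/2}\,\frac{U_a(z)}{z}.
\end{equation}
Therefore
\begin{equation}
E(z)\equiv z\,\frac{Y(w)}{G(w)}=\frac1q\Big[m\,U_m-k\,(1-w)^{-q}\,U_k\Big].
\end{equation}
Differentiating gives
\begin{equation}
\frac{\dd E}{\dd z}=(1-w)^{-q-1}B(w),\qquad B=(1-w)^{1/2-k}-2kz\,U_k .
\end{equation}
With $(a)_n$ the rising factorial, the expansion of $B$ is
\begin{equation}
B=1-\sum_{n\ge1}\frac{(k+\frac12)_{n-1}}{n!}\Big(\frac12+\frac{k}{2n-1}\Big)w^n\preceq1-\big(k+\tfrac12\big)w .
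\end{equation}
It follows that
\begin{equation}
\frac{\dd E}{\dd z}\preceq\frac{1-(k+\frac12)w}{(1-w)^{q+1}}=1+\sum_{n\ge1}\binom{q+n-1}{n-1}\Big(\frac qn+\frac12-k\Big)w^n\preceq1-\big(k-q-\tfrac12\big)w ,
\end{equation}
where the last step uses $k\ge q+1$. Integrating in $z$ and dividing by $z$ gives $Y/G\preceq1-\frac13(k-q-\frac12)w$. \hfill$\blacksquare$

\section{Zeros of the Liouville backgrounds}\label{app:zeros}

\textbf{Claim.} Let $2\le q\le m$ and $\mu>0$. After rescaling $y$ and $P$ by positive constants, $P(y)=-[z^m](1-2yz+2\mu z^q)^{1/2}$ has the form (\ref{bg}).

\head{Proof.} We use the following known result \cite{EV}. Let $\Pi_n=y^n$ for $0\le n<q$, and let $\Pi_{n+1}=y\Pi_n-a_n\Pi_{n+1-q}$ with $a_n>0$ for $n\ge q-1$. Then $\Pi_m=y^{m-qJ}\prod_{i=1}^J(y^q-\xi_i)$, where $J=\lfloor m/q\rfloor$ and the $\xi_i$ are positive and distinct.

Define $S_n$ by $\sum_nS_nz^n=(1-2yz+2\mu z^q)^{-1/2}$. Each $S_n$ has degree $n$ and a positive leading coefficient, and $S_n\propto y^n$ for $n<q$. Differentiating the two generating functions with respect to $z$ gives
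\begin{equation}
(n+1)S_{n+1}=(2n+1)\,y\,S_n-\mu\,(2n+2-q)\,S_{n+1-q},\qquad
mP=y\,S_{m-1}-q\mu\,S_{m-q}.
\end{equation}
Once they are made monic, $S_0,\dots,S_{m-1},P$ therefore obey a recurrence of the stated type. Rescaling $y$ so that the largest $\xi_i$ equals one gives (\ref{bg}). \hfill$\blacksquare$

\end{document}
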